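\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introcor}{Corollary~\ref{cor:four}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{q}{Question}

\title{Prefix exchanging and occurrences of patterns with two layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,r}(\tau)$ denote the number of permutations of length $n$ with exactly $r$ occurrences of the pattern $\tau$. Noonan and Zeilberger conjectured that this is a P-recursive function of $n$. We prove their conjecture for every $r$ and every pattern that consists of two decreasing layers. In particular it holds for $1432$ and $2143$.

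The proof adapts the prefix exchanging used by Babson and West and by Jaggard. An exchange across a whole Ferrers shape does not preserve the number of occurrences. We therefore cut the border of the shape into a bounded number of pieces and make the exchange on each piece separately.
\end{abstract}

\section{Introduction}

An \emph{occurrence} of a pattern $\tau\in\mathcal S_k$ in a permutation $\pi\in\mathcal S_n$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $\tau$. Let $S_{n,r}(\tau)$ be the number of permutations in $\mathcal S_n$ with exactly $r$ occurrences of $\tau$. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients.

In 1996 Noonan and Zeilberger~\cite{NZ} conjectured that $S_{n,r}(\tau)$ is P-recursive in $n$ for fixed $\tau$ and $r$. B\'ona~\cite{Bona} proved this for $\tau=132$ and every $r$. We know of no published proof for a pattern of length at least four with $r\geq1$. Our work has the following consequence.

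\begin{introcor}
For every $r$, the sequences $S_{n,r}(1432)$ and $S_{n,r}(2143)$ are P-recursive.
\end{introcor}

This is a special case of a theorem about patterns of any length. Write $J_k=k\ldots21$. Write $\alpha\oplus\beta$ for $\alpha$ followed by a copy of $\beta$ whose entries have been increased by the length of $\alpha$. Thus $1432=J_1\oplus J_3$ and $2143=J_2\oplus J_2$.

\begin{introthm}
Let $a,c\geq1$ with $a+c\geq3$, and let $r\geq0$. Then $\sum_n S_{n,r}(J_a\oplus J_c)x^n$ is the diagonal of a rational power series. In particular, $S_{n,r}(J_a\oplus J_c)$ is P-recursive in $n$.
\end{introthm}

Our starting point is the method of Jaggard~\cite{Jaggard}, who followed Babson and West~\cite{BW}. The boxes southwest of an occurrence of the suffix of a pattern form a Ferrers shape. If the dots outside this shape are fixed, then avoiding the pattern amounts to avoiding its prefix inside the shape, and one prefix may be exchanged for another. For $r=0$, such exchanges turn $J_a\oplus J_c$ into a monotone pattern.

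For $r>0$ we use the same shape, and we also fix the dots that lie in occurrences. These dots cut the border of the shape into a bounded number of pieces. Each piece affects the rest of the permutation only through four Knuth classes. The main difficulty is that an exchange along a piece does not preserve these classes. We recover them by cutting the piece again, at a bounded number of places determined by an optimization problem.

Section~\ref{sec:back} collects the tools we use and reviews earlier work. Section~\ref{sec:gen} reduces the theorem to a count of words. Section~\ref{sec:ex} makes the exchange, and Section~\ref{sec:two} completes the count. Section~\ref{sec:conc} gives consequences and open questions.

\section{Background}\label{sec:back}

\subsection{General preliminaries}

We draw $\pi\in\mathcal S_n$ as an $n\times n$ array with dots in the boxes $(i,\pi(i))$, numbered from the bottom left. A \emph{$k$-chain} is a set of dots with pattern $J_k$. A \emph{point} is a corner $z=(x,y)$ of a box, with $0\leq x,y\leq n$. The regions southwest and northeast of $z$ are $\SW(z)$ and $\NE(z)$. The regions strictly northwest and southeast of a dot $p$ are $\NW(p)$ and $\SE(p)$.

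A \emph{path} runs from the top left corner of a rectangular array to the bottom right corner by unit steps east and south. Each step crosses one column or one row. A \emph{peak} is a point $z$ at which an east step is followed by a south step, and we write $z^-=z-(1,1)$. Suppose that a set $D$ of points is closed under moving south or west, and misses the top and right sides. Then there is a lowest path that misses $D$. It is the only path missing $D$ such that $z^-\in D$ for every peak $z$.

The \emph{shape} of a word, or of a set of dots, is its shape under the RSK algorithm. For a set of dots, the number of parts of the shape is the length of a longest chain. We use the following standard facts; see \cite[Chapter~7 and Appendix~1]{EC2} and~\cite{LLT}.
\begin{enumerate}
\item[(R1)] (Greene) The sum of the first $j$ parts of the shape of a word is the largest size of a union of $j$ weakly increasing subsequences.
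\item[(R2)] Two words have the same insertion tableau exactly when they are connected by elementary Knuth relations. A Knuth class of shape $\lambda$ contains one word for each standard recording tableau of shape $\lambda$. Restricting equivalent words to an interval of letters gives equivalent words.
\item[(R3)] (Haiman~\cite{Haiman}) Given a permutation with tableaux $(P,Q)$, list the rows of $P$ that contain $n,n-1,\ldots,1$. An elementary Knuth relation applies to the inverse permutation at the values $i-1,i,i+1$ exactly when one applies to the corresponding three terms of the list. Applying the first leaves $Q$ unchanged and applies the second.
\end{enumerate}

For a word $T$ on $[d]=\{1,\ldots,d\}$, let $g(T)$ list the shapes of the restrictions of $T$ to $\{i,\ldots,d\}$, for $1\leq i\leq d$. This integer vector depends only on the Knuth class of $T$. It also determines the class. Indeed, reversing a word and complementing its letters preserves Knuth equivalence and shapes, and it turns $g(T)$ into the list of shapes of the restrictions to $[1],\ldots,[d]$.

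Now take a set of dots with at most one in each row and column, and attach to each point $z$ the shape of the dots in $\SW(z)$. An east step adds a box to this shape if its column has a dot below the step. We then label the step $k$, where $k$ is the row of the new box. A south step removes a box if its row has a dot to the left of the step, and we then label it $\bar k$. Other steps have no label. This is the \emph{growth diagram} of the dots.

\begin{prop}[Fomin; see \cite{EC2,Kratt}]\label{prop:fomin}
The labels on the top and right sides of a box determine those on its left and bottom sides. If only one of the first two sides has a label, it passes to the opposite side. If both have labels, the rules are
\begin{equation}\label{eq:rules}
k\,\bar l\to\bar l\,k\quad(k\neq l),\qquad k\,\bar k\to\overline{k-1}\,(k-1)\quad(k\geq2),\qquad 1\,\bar1\to\emptyset .
\end{equation}
The last rule applies exactly when the box contains a dot. Conversely, the labels on the left and bottom sides and the contents of the box determine the other labels.
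\end{prop}

The left sides of the rules cannot overlap, so every word $w$ in barred and unbarred letters has a unique \emph{reduced form}. It consists of barred letters followed by unbarred ones. The \emph{first trace} of $w$ is the barred part with the bars removed, and the \emph{second trace} is the unbarred part read backwards. Let $w^*$ be $w$ read backwards, with barred and unbarred letters interchanged. The rules respect this operation, so the second trace of $w$ is the first trace of $w^*$.

Let $u$ be a word on $[d+1]$. Its \emph{Gelfand--Tsetlin array} has as its $j$th row the shape of the restriction of $u$ to $[j]$, written with $j$ parts. Match letters $j+1$ with later letters $j$ as opening and closing brackets, and let $\varepsilon_j(u)$ count the unmatched letters $j+1$. The \emph{crystal operators} of index $j$ change the leftmost unmatched $j+1$ to $j$, or the rightmost unmatched $j$ to $j+1$.

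\begin{prop}[see \cite{LLT}]\label{prop:crystal}
The operators of index $j$ are mutually inverse partial maps. They commute with RSK insertion and change only row $j$ of the array. The operators of index less than $j$ connect any two arrays that agree from row $j$ on. If rows $j-1,j,j+1$ are $x,y,z$, then
\begin{equation}\label{eq:eps}
\varepsilon_j=\max\Bigl\{|z|-2|y|+|x|,\ \max_{1\leq k\leq j}\Bigl(\sum_{i\leq k}(z_i-y_i)-\sum_{i<k}(y_i-x_i)\Bigr)\Bigr\}.
\end{equation}
\end{prop}

Here $|x|$ is the sum of the entries of $x$. Formula~\eqref{eq:eps} comes from bracketing the row reading word of the tableau.

For subsets $V,V'$ of $[d+1]$ of equal size, write $V\leq V'$ if for each $s$ the $s$th smallest element of $V$ is at most that of $V'$. For $u=u_1\ldots u_n$ and $V\leq V'$, let $L_u(V,V')$ be the largest number of $t$ with $u_t\in V_t$, over all $V\leq V_1\leq\cdots\leq V_n\leq V'$.

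\begin{prop}[Johnson and Kambites~\cite{JK}]\label{prop:jk}
The numbers $L_u(V,V')$ depend only on the Knuth class of $u$.
\end{prop}

The \emph{binomial sums} of Bostan, Lairez and Salvy~\cite{BLS} form the smallest algebra of functions $\Z^m\to\mathbb Q$ (for varying $m$) that contains the Kronecker delta, the geometric sequences and the binomial coefficients, and is closed under affine changes of variables and indefinite summation.

\begin{prop}[Bostan, Lairez and Salvy~\cite{BLS}]\label{prop:bls}
A sequence is a binomial sum if and only if its generating function is the diagonal of a rational power series. Such a sequence is P-recursive.
\end{prop}

Call a subset of $\Z^m$ \emph{definable} if it is given by a first-order formula built from linear inequalities with integer coefficients. Call a function definable if its graph is. For example, a maximum of finitely many integer affine forms is definable.

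\begin{lemma}\label{lem:sum}
Let $f(p,q)$ be a binomial sum, and let $Z$ be a definable set such that each $Z_p=\{q:(p,q)\in Z\}$ is finite. Then $\sum_{q\in Z_p}f(p,q)$ is a binomial sum in $p$.
\end{lemma}
\begin{proof}
By Presburger's elimination of quantifiers, $Z$ is a Boolean combination of linear inequalities and congruences. The indicator of $n\geq0$ is a binomial sum, and for $n\geq 0$ the indicator of $k\mid n$ is $\sum_{j=0}^n\delta_{n-kj}$. So the indicator of $Z$ is a binomial sum. Definable functions grow at most linearly. Hence, on each orthant, $Z_p$ lies in a box whose bounds are affine in $p$, and we may sum over that box.
\end{proof}

A vector in $\Z^N$ is \emph{dominant} if it is weakly decreasing. For dominant $\Lambda$ and $\kappa$, let $f^{\kappa/\Lambda}$ count the ways to go from $\Lambda$ to $\kappa$ through dominant vectors by adding unit vectors. Aitken's determinant \cite[\S7.16]{EC2} writes this number as a signed sum of $N!$ multinomial coefficients whose arguments are affine in $\kappa$ and $\Lambda$. For fixed $N$ it is therefore a binomial sum. The case $\Lambda=0$ is the number $f^\kappa$ of standard tableaux of shape $\kappa$.

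\subsection{Background on counting occurrences}

The case $r=0$ of our theorem is known, by the following two results.

\begin{theorem}[Gessel~\cite{Gessel}]
For every $k$, the sequence $S_{n,0}(J_k)$ is P-recursive.
\end{theorem}

\begin{theorem}[Backelin, West and Xin~\cite{BWX}]\label{thm:bwx}
For every $k$, $n$ and $\beta$, we have $S_{n,0}(J_k\oplus\beta)=S_{n,0}(12\ldots k\oplus\beta)$.
\end{theorem}

Together with the symmetries of the square, Theorem~\ref{thm:bwx} gives $S_{n,0}(J_a\oplus J_c)=S_{n,0}(J_{a+c})$. This equality does not extend to all $r$. Conway and Guttmann~\cite{CG} found that the patterns of length four fall into seven classes when occurrences are counted, with $1234$, $1432$ and $2143$ in different classes.

\begin{theorem}[B\'ona~\cite{Bona}]
For every $r$, the generating function of $S_{n,r}(132)$ is algebraic.
\end{theorem}

Mansour and Vainshtein~\cite{MV} gave an algorithm for these series. Noonan~\cite{Noonan} and Fulmek~\cite{Fulmek} treated $123$ for $r=1$ and $r=2$. Nakamura and Zeilberger~\cite{NaZ} gave polynomial-time algorithms for monotone patterns, and raised the same problem for the other families whose avoiders can be counted. B\'ona and Burstein~\cite{BB} and Waite~\cite{Waite} proved growth estimates and nonalgebraicity results for monotone patterns. Garrabrant and Pak~\cite{GP} showed that the conjecture of Noonan and Zeilberger fails for finite sets of patterns; see Vatter~\cite{Vatter} for a recent discussion.

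Several ideas below come from earlier work. Fixing the dots that lie in occurrences goes back to~\cite{Bona,MV}. Applying Knuth relations inside blocks of rows and columns is the permutation form of the filtered RSK correspondence of Price, Stelzer and Yong~\cite{PSY}. Growth rules that wrap around, like the one in Lemma~\ref{lem:exchange}, were used by Bloom and Saracino~\cite{BS} and by Dobner~\cite{Dobner}. The maxima in Section~\ref{sec:two} resemble the path formulas of Biane, Bougerol and O'Connell~\cite{BBO}. Their interlacing is proved by an uncrossing argument familiar from last passage percolation~\cite{BGHH}.

\section{Some general machinery}\label{sec:gen}

Fix $a\geq2$, $c\geq1$ and $r\geq0$, and put
\[
\tau=J_a\oplus J_c,\qquad d=a-1,\qquad d'=c-1,\qquad N=a+c-1 .
\]
`Bounded' will mean bounded in terms of $a$, $c$ and $r$. Let $a^+=a+1$ if $c\geq2$, and let $a^+=1$ if $c=1$.

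\begin{defn}
A \emph{path word} is a word in the letters $+k$ and $-k$, for $k\in[N]\setminus\{a\}$. Positive letters stand for east steps and negative letters for south steps. A path word is \emph{admissible} if every factor $(+k)(-l)$ has $k=l=a^+$.

Its \emph{lower word} keeps the letters with $k<a$, and replaces $+k$ by $k$ and $-k$ by $\bar k$. Its \emph{upper word} keeps the letters with $k>a$, reverses their order, and replaces $+k$ by $N+1-k$ and $-k$ by $\overline{N+1-k}$. The traces of these two words are the \emph{four traces} of the path word.

For $\xi\in\{+,-\}^2$, let $W_\xi(n;g_1,\ldots,g_4)$ count the admissible path words of length $n\geq1$ whose first and last letters have signs $\xi$ and whose traces $T_1,\ldots,T_4$ satisfy $g(T_i)=g_i$.
\end{defn}

The lower word uses the labels in $[d]$, and the upper word uses those in $[d']$. This section proves the following sufficient condition.

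\begin{theorem}\label{thm:gen}
If each $W_\xi$ is a binomial sum, then so is $S_{n,r}(\tau)$.
\end{theorem}

We begin with the Ferrers shape determined by the suffix.

\begin{defn}
The \emph{core} of $\pi$ is the set of dots that lie in occurrences of $\tau$. The \emph{border} of $\pi$ is the unique path $\gamma$ such that
\begin{enumerate}
\item[(B1)] $\NE(z)$ contains no $c$-chain, for every $z\in\gamma$;
\item[(B2)] $\NE(z^-)$ contains a $c$-chain, for every peak $z$ of $\gamma$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:border}
Let $\gamma$ be the border of $\pi$, and let $K$ be a set of dots of $\pi$. Every occurrence of $\tau$ lies in $K$ if and only if
\begin{enumerate}
\item[\textup{(B3)}] every $a$-chain in $\SW(z)$ lies in $K$, for every $z\in\gamma$;
\item[\textup{(B4)}] every $c$-chain that is northeast of a whole $a$-chain of $K$ lies in $K$.
\end{enumerate}
\end{lemma}
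\begin{proof}
Let $z=(x,y)$ be a peak. By (B1) at its two neighbors, a $c$-chain in $\NE(z^-)$ uses the dot in column $x$ and the dot in row $y$. So the only dot that can lie in $\SW(z)$ but not in $\SW(z^-)$ is one in the box $(x,y)$. Since $a\geq2$, such a dot is in no $a$-chain of $\SW(z)$. Hence every $a$-chain in $\SW(z)$ is the prefix of an occurrence.

Each point $z\in\gamma$ with $\SW(z)$ nonempty is weakly southwest of a peak. This shows that (B3) is necessary, and (B4) clearly is. Conversely, by (B1) the prefix of any occurrence lies in $\SW(z)$ for some $z\in\gamma$. Then (B3) puts the prefix in $K$, and (B4) puts the suffix in $K$.
\end{proof}

Let $K$ be a set of at most $r(a+c)$ dots, and let $\sigma$ be the set of the other dots. Write $\ell(Q)$ for the length of a longest chain of $\sigma$ in a rectangle $Q$. A longest chain in $Q$ whose dots in $K$ are exactly $p_1,\ldots,p_h$, from left to right, has length
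\begin{equation}\label{eq:chain}
h+\ell(Q\cap\NW(p_1))+\sum_{i<h}\ell(\SE(p_i)\cap\NW(p_{i+1}))+\ell(Q\cap\SE(p_h)).
\end{equation}
For $h=0$ the length is $\ell(Q)$.

\begin{defn}
The \emph{state} of a point $z$ records, for each $p\in K$, which of the four quadrants at $z$ contains $p$. If this quadrant $Q$ is $\SW(z)$ or $\NE(z)$, the state also records the numbers $\ell(Q\cap\NW(p))$ and $\ell(Q\cap\SE(p))$, each replaced by $a+c$ if it is larger.
\end{defn}

\begin{lemma}\label{lem:state}
Along any path the state changes a bounded number of times, and it never returns to an earlier value. On a part of the path with constant state, the following hold.
\begin{enumerate}
\item[\textup{(i)}] Whether $\SW(z)$ contains an $a$-chain meeting $K$ does not depend on $z$. The same is true of $\NE(z)$ and $c$-chains.
\item[\textup{(ii)}] At a peak $z$ inside this part, $\NE(z^-)$ contains a $c$-chain meeting $K$ if and only if $\NE(z)$ does.
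\end{enumerate}
\end{lemma}
\begin{proof}
The quadrant containing $p$ changes twice along the path and never returns. While it stays the same, each of the two rectangles recorded for $p$ only grows or only shrinks. This proves the first claim, and (i) follows from~\eqref{eq:chain}.

For (ii), let $z'$ and $z''$ be the points before and after $z$. The regions $\NE(z)$ and $\NE(z^-)$ contain the same dots $p$ of $K$. For these,
\[
\NE(z^-)\cap\NW(p)=\NE(z')\cap\NW(p),\qquad \NE(z^-)\cap\SE(p)=\NE(z'')\cap\SE(p).
\]
Since $z'$, $z$ and $z''$ have the same state, \eqref{eq:chain} gives the result.
\end{proof}

Now let $\pi$ have exactly $r$ occurrences, with core $K$ and border $\gamma$. Call a step of $\gamma$ \emph{critical} if it changes the state, or if it forms a peak with a step that does. In particular, the steps crossing the row or column of a dot of $K$ are critical.

Consider a maximal run of noncritical steps. If $\SW(z)$ contains no $a$-chain meeting $K$ for $z$ on the run, call the run a \emph{special piece}. Otherwise the run contains no peak. Indeed, at a peak $z$ the region $\SW(z^-)$ would contain an $a$-chain of $K$, by (B3). The region $\NE(z^-)$ would contain a $c$-chain of $\sigma$, by (B1), (B2) and Lemma~\ref{lem:state}(ii). This contradicts (B4). Such a run therefore consists of south steps followed by east steps, and we cut it into at most two \emph{straight pieces}. Each critical step is a piece by itself.

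We have cut $\gamma$ into a bounded number of nonempty pieces. Every peak either lies inside a special piece or joins two critical steps. The columns and rows crossed by the $s$th piece form \emph{column block} $s$ and \emph{row block} $s$; these may be empty. A column block and a row block meet in a \emph{cell}. The two blocks of a special piece meet in a \emph{special cell}.

The \emph{type} of $\pi$ records the kind of each piece, the directions of its first and last steps, the state at each cut point, and the cell of each dot of $K$. The ends of the path count as cut points. There are finitely many types, and the type determines the pattern of $K$.

\begin{lemma}\label{lem:type}
Fix a type that occurs. Take a permutation $\pi$, a set $K$ of its dots, and a path cut into nonempty pieces. Suppose that the kinds of the pieces, their first and last directions, and the cells of $K$ agree with the type, where a critical piece must have one step and a straight piece one direction. Then $\pi$ has this type, with core $K$ and these pieces, if and only if the following conditions hold.
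\begin{description}
\item[Outer.] At every cut point the state is the prescribed one, and \textup{(B1)} and \textup{(B3)} hold. The region $\SW(z)$ contains an $a$-chain meeting $K$ when $z$ is an end of a straight piece, but not when $z$ is an end of a special piece. Condition \textup{(B2)} holds at the peaks that are cut points, and \textup{(B4)} holds.
\item[Inner.] For $z$ on a special piece, $\SW(z)$ contains no $a$-chain of $\sigma$ and $\NE(z)$ contains no $c$-chain of $\sigma$. At each peak $z$ inside a special piece, $\NE(z^-)$ contains a $c$-chain of $\sigma$.
\end{description}
The outer conditions are a Boolean combination of inequalities $\ell(Q)\geq t$, where each $Q$ is a rectangle made of cells and contains no special cell.
\end{lemma}
\begin{proof}
The conditions are necessary by Lemmas~\ref{lem:border} and~\ref{lem:state}. Suppose that they hold. A straight or special piece has the same state at its two ends, and hence throughout. On a straight piece, (B1) and (B3) follow from their truth at the ends. On a special piece, Lemma~\ref{lem:state}(i) excludes the chains that meet $K$, and the inner conditions exclude the rest. Condition (B2) holds at every peak.

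So the path is the border, and by Lemma~\ref{lem:border} every occurrence lies in $K$. The pattern of $K$ has exactly $r$ occurrences, and they cover it. Thus $\pi$ has exactly $r$ occurrences and $K$ is its core. The states and directions show that the pieces are the ones constructed above.

Each dot of $K$ has blocks of its own. By~\eqref{eq:chain}, the outer conditions can be written in terms of rectangles of cells lying in regions of three kinds. The first are $\SW(z)$ and $\NE(z)$ for a cut point $z$. The second are $\NE(z^-)$ for a peak joining two critical steps. Neither kind contains a special cell. The third is the region northeast of an $a$-chain of $K$. If it contained a special cell, this chain would lie in $\SW(z)$ for $z$ on the corresponding special piece. That is impossible in a type that occurs.
\end{proof}

The \emph{skeleton} $\rho$ of $\pi$ is obtained as follows. Delete the dots in $K$ and in special cells, with their rows and columns. Split the row block of each special piece into two blocks: the rows whose dots are left of the special cell, and above them the rows whose dots are right of it. Keep the order within each half. Split its column block in the same way, putting first the columns whose dots are below the cell. We call these halves the \emph{special blocks} of $\rho$, and the other blocks \emph{ordinary}.

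A rectangle that contains no special cell meets the dots of at most one half of each split block. So the outer conditions depend only on $\rho$. We add to them the conditions forced by the type: certain cells of $\rho$ are empty, and each ordinary block has size $0$, size $1$, or positive size, according to its piece.

Each special block has a \emph{side word}. For the left and bottom sides of a special cell, take the labels in the growth diagram of $\sigma$. Read them toward the southwest corner, and drop the bars. For the right and top sides, do the same after rotating the array through $180^\circ$. These four words depend only on $\rho$.

\begin{lemma}\label{lem:complete}
Fix a type and a skeleton that satisfies the outer conditions. The permutations with this type and skeleton correspond bijectively to the following choices. For each special piece, choose a nonempty admissible path word that has the prescribed first and last signs and whose four traces are the four side words.
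\end{lemma}
\begin{proof}
Each step of a special piece crosses a row or column with exactly one dot, and this dot belongs to $\sigma$. If the dot is below the path, the step has a label $k$ or $\bar k$ in the growth diagram, and we write $\pm k$ according to its direction. Otherwise it has such a label in the rotated diagram, and we write $\pm(N+1-k)$.

At the ends of the piece, the shapes of $\SW(z)$ and $\NE(z)$ have at most $d$ and $d'$ parts. The first inner condition thus says that the labels in the two diagrams are at most $d$ and $d'$, so that we have written a path word.

Now apply Proposition~\ref{prop:fomin} to the rotated diagram, at the box between a peak $z$ and $z^-$. If $d'\geq1$, the shape of $\NE(z^-)$ has more than $d'$ parts exactly when both steps have label $d'$ in that diagram. If $d'=0$, this happens exactly when the box contains a dot, that is, when the unrotated labels are $1\,\bar1$. So the second inner condition is admissibility.

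Conversely, a path word gives the shape of the piece and all its labels. Proposition~\ref{prop:fomin} then recovers the dots of the cell on both sides of the path, and the labels on the four sides of the cell. These labels also tell us how the halves of the split blocks are interleaved. The result agrees with the skeleton exactly when the traces are the side words. Different special cells share no rows or columns, so they are filled independently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix a type. A \emph{move} in a column block of $\rho$ is an elementary Knuth relation applied to three adjacent columns of the block. The \emph{tableau} of the block is the recording tableau of its word. For row blocks we make the same definitions using $\rho^{-1}$.

By (R2), a move in a column block preserves the shape of every rectangle that contains all or none of the columns of that block. The same holds for rows. A move therefore preserves the outer conditions, and it preserves the tableau and side word of every other block.

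Consider a class of skeletons connected by moves in one block, whose word has shape $\lambda$. The class has $f^\lambda$ members. Exactly one is \emph{normal} in that block, meaning that its tableau is filled consecutively along the rows.

If the block is special, then taking the side word is a bijection from this class to a Knuth class. To see this for the left side of a special cell, consider the rectangle southwest of the top left corner of the cell. The block consists of its top rows, and the side word lists the rows of its insertion tableau that contain the largest entries. Now apply (R3), and recall that the two tableaux determine the dots in the rectangle. The other three sides are symmetric.

We sum the count in Lemma~\ref{lem:complete} over these classes, one block at a time. This gives the number of permutations of length $n$ and the given type as
\begin{equation}\label{eq:total}
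\sum_{\rho}\ \sum_{(n_s)}\ \prod_{B}f^{\lambda(B)}\prod_s W_{\xi_s}\bigl(n_s;g(T_{s,1}),\ldots,g(T_{s,4})\bigr).
\end{equation}
Here $\rho$ runs over the skeletons that satisfy the outer conditions and are normal in every block. The first product is over the ordinary blocks $B$, with shapes $\lambda(B)$. The second is over the special pieces, with side words $T_{s,i}$. The lengths $n_s$ satisfy
\[
n=|K|+|\rho|+\tfrac12\sum_s\Bigl(n_s-\sum_i|T_{s,i}|\Bigr),
\]
where bars denote numbers of dots or letters.

By (B1) and (B3) at the cut points, the shape of each block has at most $d+d'$ parts. A block of shape $\lambda$ is normal exactly when it consists of consecutive increasing runs of lengths $\lambda_1,\lambda_2,\ldots$. Subdivide every block into these $d+d'$ runs. A normal skeleton is then determined by the matrix $A$ that counts the dots in the subdivided cells, and $A$ has a fixed size. Conversely, every nonnegative integer matrix of this size comes from exactly one permutation whose subdivided blocks are increasing.

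By (R1), the sum of the first $j$ parts of the shape of a rectangle of subdivided cells is a maximum of finitely many sums of entries of $A$. So these shapes are definable functions of $A$. It follows that normality and the outer conditions are definable. Each side word is a concatenation of boundedly many weakly increasing words, whose contents are differences of such shapes. By (R1) again, $g(T_{s,i})$ is a definable function of $A$.

Lemma~\ref{lem:sum} now shows that~\eqref{eq:total} is a binomial sum. Adding over the finitely many types completes the proof.
\end{proof}

\section{Exchanging along a path}\label{sec:ex}

Interpret the letter $\pm k$ as adding or subtracting the $k$th unit vector of $\Z^N$. A word is a \emph{walk} from $\Lambda$ to $\Lambda'$ if it leads from $\Lambda$ to $\Lambda'$ through dominant vectors. The next lemma exchanges an admissible walk along an arbitrary path for an unrestricted walk along two sides of a rectangle.

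\begin{lemma}\label{lem:exchange}
Let $\Lambda,\Lambda'\in\Z^N$ be dominant, with $\Lambda_a=\Lambda'_a=0$. The number of admissible path words with $m$ positive letters that are walks from $\Lambda$ to $\Lambda'$ is
\[
\sum_{\kappa}f^{\kappa/\Lambda}f^{\kappa/\Lambda'},
\]
where $\kappa$ runs over the dominant vectors with $|\kappa|=|\Lambda|+m$.
\end{lemma}
\begin{proof}
For the moment allow the letters $\pm a$. Consider the rules
\[
(+k)(-l)\leftrightarrow(-l)(+k)\quad(k\neq l),\qquad (+k)(-k)\leftrightarrow(-(k-1))(+(k-1)),
\]
with indices taken modulo $N$. Between two given dominant vectors, they match the walks that go up and then down with those that go down and then up. For the first rule, the middle vectors are the coordinatewise maximum and minimum of the two ends. For the second, coordinate $k$ may be raised exactly when coordinate $k-1$ may be lowered.

Take a rectangle with $m$ columns and $|\Lambda|+m-|\Lambda'|$ rows. (If this number is negative, both counts are zero.) A \emph{diagram} assigns a dominant vector to each point, so that these rules hold around every box, with $\Lambda$ at the top left corner and $\Lambda'$ at the bottom right corner. Restriction to any fixed path is a bijection from diagrams to walks along that path. Using the top and right sides, we see that the stated sum counts diagrams.

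In a diagram, coordinate $a$ weakly increases to the north and east. Let $\gamma$ be the lowest path that misses the points where it is negative. At a peak $z$, it is negative at $z^-$ and nonnegative at both neighbors of $z$. The route through $z^-$ is therefore $(-a)(+a)$, and the route through $z$ is $(+a^+)(-a^+)$. In particular, coordinate $a$ vanishes at $z$. Every point of $\gamma$ is weakly southwest of a peak or an end of $\gamma$, so coordinate $a$ vanishes all along $\gamma$. Thus the walk along $\gamma$ is an admissible path word.

Conversely, an admissible walk extends to a unique diagram. In it, coordinate $a$ is zero on the path and equals $-1$ at $z^-$ for each peak $z$. So that path is $\gamma$.
\end{proof}

\begin{ex}
Let $a=c=2$, $\Lambda=\Lambda'=0$ and $m=2$. The admissible walks are $(-3)(-3)(+3)(+3)$ and $(-3)(+3)(-3)(+3)$. They describe the borders of $12$ and $21$. In general, the case $\Lambda=\Lambda'=0$ recovers $S_{n,0}(J_a\oplus J_c)=S_{n,0}(J_{a+c})$.
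\end{ex}

We next extract finer information from this count. Let $w$ be a word in the letters $1,\ldots,d,\bar1,\ldots,\bar d$. Its \emph{weight} $\omega$ has $k$th entry equal to the number of letters $k$ minus the number of letters $\bar k$.

Form a word $\check w$ on $[d+1]$ by replacing $\bar k$ with $k$, and replacing $k$ with the decreasing word of all letters of $[d+1]$ other than $k$. Let $\Gamma(w)$ be the Gelfand--Tsetlin array of $\check w$, with the number of unbarred letters of $w$ subtracted from every entry. Its row sums are equivalent to the weight of $w$. Formula~\eqref{eq:eps} is unaffected by the subtraction. For upper words we use $d'$ in place of $d$.

\begin{lemma}\label{lem:arrays}
The number of admissible path words of length $n$ whose lower and upper words have given arrays $\Gamma$ is a binomial sum in $n$ and the entries of the arrays.
\end{lemma}
\begin{proof}
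Write $\Lambda=(\lambda_1,\ldots,\lambda_d,0,-\mu_{d'},\ldots,-\mu_1)$. The first $a$ coordinates of a walk from $\Lambda$ stay in order exactly when every prefix of the lower word $w$ has weight satisfying $\omega_{i+1}-\omega_i\leq\lambda_i-\lambda_{i+1}$ for all $i\in[d]$. Here $\omega_{d+1}=\lambda_{d+1}=0$.

The maximum of $\omega_{i+1}-\omega_i$ over the prefixes is the number of unmatched letters $i$ in $\check w$. It differs from $\varepsilon_i(\check w)$ by a linear function of the weight of $w$. The same statements hold for the upper word, starting from the other end of the walk. By Lemma~\ref{lem:exchange}, we therefore obtain a binomial sum if we count admissible words by their length, their two weights, and upper bounds on all the $\varepsilon_i$.

A crystal operator of index $i<d$ acts on $\check w$ by changing one letter of $w$ between $i$ and $i+1$, or between $\bar i$ and $\overline{i+1}$. This keeps the signs of the path word and its upper word unchanged. The same holds with lower and upper interchanged. The factor $(+a^+)(-a^+)$ gives $1\,\bar1$ in the lower word or $\overline{d'}\,d'$ in the upper word. In either case its letters are matched with each other for these indices, so they are never changed. Thus the operators preserve admissibility.

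We now refine the count by the array of the lower word, keeping the length and the data for the upper word as parameters. For $1\leq j\leq d+1$, let $n_j$ count the words for which we prescribe the first $j$ rows of the array, the sums of the later rows, and bounds $\varepsilon_i\leq b_i$ for $j\leq i\leq d$. We know that $n_1$ is a binomial sum, and we want $n_{d+1}$.

Suppose that $n_j$ is a binomial sum, where $j\leq d$. By Proposition~\ref{prop:crystal}, the value of $n_{j+1}$ at a valid array does not depend on the rows before the $j$th. Write it as $n_{j+1}(y,z)$, where $y$ and $z$ are rows $j$ and $j+1$. The last two rows prescribed in $n_j$ being $x$ and $y$, we have
\begin{equation}\label{eq:nj}
n_j(x,y;b_j)=\sum_{z:\ \varepsilon_j(x,y,z)\leq b_j}n_{j+1}(y,z),
\end{equation}
where $z$ interlaces $y$ and has the prescribed sum.

Given one such row $z^0$, choose
\[
b_j=z^0_1-y_1,\qquad x_i=y_i-(z^0_{i+1}-y_{i+1})\quad(1\leq i<j).
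\]
Then $x$ interlaces $y$. The first term of~\eqref{eq:eps} equals $b_j+z^0_{j+1}-y_j$, which is at most $b_j$. The other terms are at most $b_j$ exactly when $\sum_{i\leq k}z_i\leq\sum_{i\leq k}z^0_i$ for all $k\leq j$. So~\eqref{eq:nj} gives the sum of $n_{j+1}(y,z)$ over the rows $z$ whose partial sums are at most those of $z^0$.

Interlacing bounds the differences of consecutive partial sums, so the possible vectors of partial sums are closed under coordinatewise maximum. Those below any given integer vector therefore have a greatest member, unless there are none, and this member is definable. Hence the sum of $n_{j+1}(y,z)$ under arbitrary upper bounds on the partial sums is a binomial sum. Taking a first difference in each of the $j$ bounds isolates $n_{j+1}(y,z^0)$.

This completes the induction. We then repeat it for the upper word, with the array of the lower word as a parameter.
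\end{proof}

\section{The patterns $J_a\oplus J_c$}\label{sec:two}

The following lemma supplies the hypothesis of Theorem~\ref{thm:gen}.

\begin{lemma}\label{lem:main}
Each $W_\xi$ is a binomial sum.
\end{lemma}

We postpone its proof and first derive our main result.

\begin{theorem}\label{thm:main}
Let $a,c\geq1$ with $a+c\geq3$, and let $r\geq0$. Then $\sum_n S_{n,r}(J_a\oplus J_c)x^n$ is the diagonal of a rational power series. In particular, $S_{n,r}(J_a\oplus J_c)$ is P-recursive in $n$.
\end{theorem}
\begin{proof}
Rotation through $180^\circ$ interchanges $J_a\oplus J_c$ and $J_c\oplus J_a$, so we may assume $a\geq2$. Apply Lemma~\ref{lem:main}, Theorem~\ref{thm:gen} and Proposition~\ref{prop:bls}.
\end{proof}

\subsection*{Proving Lemma~\ref{lem:main}}

Lemma~\ref{lem:arrays} counts words by their arrays, but we need to count them by their traces. We will express $g(T)$, for a trace $T$, as the optimal value in a problem about moving particles. The array controls the motions in which at most one particle leaves the system. We then cut the word so that an optimal motion has this form on every factor. We work with labels in $[d]$; the same arguments apply to $[d']$.

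\begin{defn}
A \emph{configuration} is a subset $U\subseteq[d]$, viewed as particles on the levels $1,\ldots,d$. A particle may move up one level if that level is vacant. A particle on level $d$ may \emph{exit} to level $d+1$, which holds any number of particles and is not recorded in $U$. Write $U\leq U'$ if $U'$ can be reached from $U$.

The \emph{gain} of a letter at $U$ is $1$ if the letter is $\bar k$ with $k\in U$. It is $-1$ if the letter is $k$ with $k\in U$, and it is $0$ otherwise. For $w=w_1\ldots w_n$ and $U\leq U'$, let $M_w(U,U')$ be the largest total gain of the letters $w_t$ at $U_t$, over all $U\leq U_1\leq\cdots\leq U_n\leq U'$.

The \emph{profile} of $w$ is the list of the numbers $M_w(U,U')$ with $|U|-|U'|\leq1$.
\end{defn}

The definition gives
\begin{equation}\label{eq:prod}
M_{vw}(U,U')=\max_{U\leq U_0\leq U'}\bigl(M_v(U,U_0)+M_w(U_0,U')\bigr).
\end{equation}
Put $I_{i,j}=\{i,\ldots,i+j-1\}$, for $i+j-1\leq d$.

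\begin{lemma}\label{lem:trace}
Let $T$ be the first trace of $w$. Then $M_w(I_{i,j},\emptyset)$ is the sum of the first $j$ parts of the shape of the restriction of $T$ to $\{i,\ldots,d\}$.
\end{lemma}
\begin{proof}
We first show that the rules~\eqref{eq:rules} preserve $M$. By~\eqref{eq:prod}, it is enough to compare their two sides.

Let $k\neq l$, and suppose that $k$ is read at $U_1$ and $\bar l$ at $U_2$, in either order. We claim that reading both letters at one configuration between $U_1$ and $U_2$ does at least as well. If $k\in U_1$ or $k\notin U_2$, use $U_2$. Otherwise, the particle on level $k$ in $U_2$ is on another level in $U_1$. Starting from $U_2$, move it one level in that direction, pushing along any adjacent particles in its way. The result lies between $U_1$ and $U_2$. It vacates level $k$ and no other level, which proves the claim. Hence $M_{k\bar l}=M_{\bar lk}$.

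For $k\geq2$, both $M_{k\bar k}(U,U')$ and $M_{\overline{k-1}\,(k-1)}(U,U')$ equal $1$ if some particle passes from level $k-1$ to level $k$ between $U$ and $U'$. Otherwise both equal $0$. No particle enters level $1$, so $M_{1\bar1}=0=M_\emptyset$.

We may therefore assume that $w$ is reduced. It is then best for all particles to exit before the unbarred letters. The letters at which they gain form $j$ weakly increasing subsequences of $T$, with letters at least $i$. Conversely, given $j$ such subsequences, let one particle follow each. Sort their levels at each time, and resolve collisions by pushing particles upward. Every level that was occupied stays occupied. The result now follows from (R1).
\end{proof}

\begin{lemma}\label{lem:profile}
The profile of $w$ is a definable function of $\Gamma(w)$. The profiles of $vw$ and $w^*$ are definable functions of those of $v$ and $w$.
\end{lemma}
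\begin{proof}
Let $|U|-|U'|\leq1$. Put $V'=U'$ if the sizes agree, and $V'=U'\cup\{d+1\}$ otherwise. If $w$ has $h$ unbarred letters, we claim that
\[
M_w(U,U')=L_{\check w}(U,V')-h|U|.
\]
With at most one exit, level $d+1$ behaves like any other level. It therefore suffices to compare a letter $k$ with the decreasing word $u$ that omits $k$, between two sets $V_1\leq V_2$. Each particle collects at most one letter of $u$. If all of them collect one, the collected levels form a set between $V_1$ and $V_2$ that omits $k$. If there is such a set, all particles collect a letter by staying there. If there is none, all but one collect a letter by staying still. This proves the claim.

By Proposition~\ref{prop:jk}, we may compute $L_{\check w}$ from the row reading word of the insertion tableau. That word has boundedly many runs of equal letters, so $L_{\check w}$ is a definable function of its array. Adding $1$ to every entry of the array adds a full column to the tableau, and hence adds $|U|$ to $L(U,V')$. So $M_w(U,U')$ is a definable function of $\Gamma(w)$ alone.

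The assertion about $vw$ follows from~\eqref{eq:prod}. Complementation in $[d]$ reverses the order on configurations, and gives
\[
M_{w^*}([d]\setminus U',[d]\setminus U)=M_w(U,U')+\sum_k\omega_k .
\]
Since $\omega_k=-M_w(\{k\},\{k\})$, the assertion about $w^*$ follows.
\end{proof}

We describe a motion counted by $M_w(I_{i,j},\emptyset)$ by its \emph{tracks} $X_1\geq\cdots\geq X_j$. These are weakly increasing functions $[n]\to\{i,\ldots,d+1\}$, and two of them may agree only on level $d+1$. The total gain is the sum of the gains of the tracks.

The pointwise maximum and minimum of two tracks together gain as much as the two tracks do. The optimal motions are therefore closed under taking maxima track by track, and there is a \emph{highest} optimal motion. Let $t_{i,j,s}(w)$ be the \emph{exit time} of its $s$th track, that is, the number of positions at which this track is at most $d$. No optimal motion has an earlier $s$th exit.

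\begin{lemma}\label{lem:interlace}
For $1\leq s\leq j$ and $i+j\leq d$, we have $t_{i,j+1,s}\leq t_{i,j,s}\leq t_{i,j+1,s+1}$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the highest optimal motions with $j+1$ and $j$ tracks. The lists
\[
(X_1\vee Y_1,\ldots,X_j\vee Y_j,X_{j+1})\quad\text{and}\quad(X_1\wedge Y_1,\ldots,X_j\wedge Y_j)
\]
are valid motions. Together they gain as much as $X$ and $Y$, so both are optimal. Since $X$ is highest, $X_s\geq Y_s$. The same argument applies to
\[
(X_1,X_2\wedge Y_1,\ldots,X_{j+1}\wedge Y_j)\quad\text{and}\quad(X_2\vee Y_1,\ldots,X_{j+1}\vee Y_j).
\]
Since $Y$ is highest, $Y_s\geq X_{s+1}$. A higher track exits no later.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose that $w$ is cut into a fixed number of factors. For each $(i,j,s)$, fix a guess for $t_{i,j,s}(w)$. Each guess is either $0$ or the position of a specified factor that has one letter. Then the correctness of all the guesses is a definable condition on the profiles of the factors. When they are correct, $g(T)$ is a definable function of these profiles, where $T$ is the first trace of $w$.
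\end{lemma}
\begin{proof}
Call a motion \emph{slow} if, for each factor, at most one particle exits between its first and last letters. By~\eqref{eq:prod}, the best gain of a slow motion from $I_{i,j}$ is a maximum of finitely many sums of profile entries. This remains true if we require the $s$th exit time to be at most $t$, where $t$ is a cut position. For $t<n$ that requirement says that at most $j-s$ particles remain at the start of the next factor.

Say that a guess $t$ for $t_{i,j,s}$ \emph{passes} if some best slow motion has $s$th exit time at most $t$, and none has it at most $t-1$. For $t>0$, both $t$ and $t-1$ are cut positions, so passing is a definable condition. If the highest optimal motion from $I_{i,j}$ is slow, then the best slow motions are optimal and include it. In that case a guess passes exactly when it is correct.

For $j=1$ every motion is slow. Suppose that the guesses for $(i,j)$ are correct. By Lemma~\ref{lem:interlace}, a cut lies weakly between any two consecutive exit times of the highest optimal motion from $I_{i,j+1}$. So that motion is slow.

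By induction on $j$, all the guesses pass if and only if all are correct. In that case each $M_w(I_{i,j},\emptyset)$ equals the best gain of a slow motion, and Lemma~\ref{lem:trace} gives $g(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By the profile of a path word we mean the profiles of its lower and upper words. Lemmas~\ref{lem:arrays}, \ref{lem:profile} and~\ref{lem:sum} show that the number of admissible words of given length and profile is a binomial sum.

Fix $h$, and consider tuples $(v_1,\ldots,v_h)$ of nonempty path words with given lengths and profiles. We also allow some of the $v_s$ to be prescribed single letters. We claim that the number of tuples for which $v_1\cdots v_h$ is admissible is a binomial sum.

If we require only that each $v_s$ be admissible, the count is a product of binomial sums. We exclude forbidden factors at the $h-1$ junctions by inclusion--exclusion. Each term prescribes a positive last letter for some of the $v_s$, and a negative first letter for some of them. Removing these letters leaves an arbitrary admissible word, since neither can be part of a forbidden factor inside $v_s$. By Lemma~\ref{lem:profile}, the profile of $v_s$ is a definable function of the profile of what remains. The claim follows from Lemma~\ref{lem:sum}.

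Now let $v$ be an admissible path word, with lower word $w$ and upper word $w'$. The four traces of $v$ are the first traces of $w$, $w^*$, $w'$ and $(w')^*$. For each of these four words $u$, and each $(i,j,s)$ with $t_{i,j,s}(u)>0$, put the mark $(u,i,j,s)$ on the letter of $v$ that gives position $t_{i,j,s}(u)$ of $u$. Also mark the first and last letters of $v$. Cut $v$ into its marked letters and its maximal unmarked runs.

The number of factors is bounded. There are therefore finitely many choices for the order of the factors, the values of the marked letters, and the marks they carry. Fix one choice that has the signs $\xi$. It specifies a guess for every exit time, with guess $0$ when the mark is absent.

By Lemmas~\ref{lem:profile} and~\ref{lem:test}, the correctness of these guesses is a definable condition on the profiles of the factors. When they are correct, $g_1,\ldots,g_4$ are definable functions of those profiles. Each admissible word arises from exactly one choice and one factorization with correct guesses. For fixed $n$, only finitely many lengths and profiles are possible. The claim and Lemma~\ref{lem:sum} thus show that $W_\xi$ is a finite sum of binomial sums.
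\end{proof}

\section{Consequences and questions}\label{sec:conc}

Taking $a+c=4$ in Theorem~\ref{thm:main} gives the result announced in the introduction.

\begin{cor}\label{cor:four}
For every $r$, the sequences $S_{n,r}(1432)$ and $S_{n,r}(2143)$ are P-recursive.
\end{cor}

By symmetry the same holds for $2341$, $3214$, $4123$ and $3412$. These six patterns make up classes III and IV of Conway and Guttmann~\cite{CG}. In length five, the theorem covers $15432$, $21543$ and their symmetries.

A recurrence also solves, for these patterns, the algorithmic problem raised by Nakamura and Zeilberger~\cite{NaZ}.

\begin{cor}
For fixed $a$, $c$ and $r$ as in Theorem~\ref{thm:main}, the number $S_{n,r}(J_a\oplus J_c)$ can be computed with $O(n)$ arithmetic operations.
\end{cor}

The sums in our proof have very many variables, and we have not extracted explicit recurrences or asymptotics from them.

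By Theorem~\ref{thm:bwx}, inserting an increasing block between the two layers still gives a pattern whose avoiders are equinumerous with those of a monotone pattern. This suggests an extension.

\begin{conj}
For all $a,b,c\geq 1$ and $r\geq0$, the sequence $S_{n,r}(J_a\oplus 12\ldots b\oplus J_c)$ is P-recursive.
\end{conj}

Our argument does not cover this family. A fixed dot in the middle block imposes conditions along a second border, which the four traces do not record.

Finally, Jaggard's work concerns involutions. The core and border of an involution are symmetric about the diagonal, so the decomposition in Section~\ref{sec:gen} is symmetric as well. The piece that crosses the diagonal would need its own version of Lemma~\ref{lem:main}.

\begin{q}
Is the number of involutions in $\mathcal S_n$ with exactly $r$ occurrences of $J_a\oplus J_c$ P-recursive in $n$?
\end{q}

\end{document}
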